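\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cT}{{\cal T}}
\newcommand{\ind}{{\rm ind}}
\title{Torus bundles and the undecidability of the Atiyah-Patodi-Singer index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that no algorithm computes the Atiyah-Patodi-Singer index, or the real valued reduced $\eta$-invariant, of a Dirac type operator. This holds on a fixed Riemannian manifold, for coefficients that are semialgebraic over the rationals. The same is shown for elliptic operators on a ball, and for the multiplicity of the first eigenvalue of the Laplace-Beltrami operator.
\end{abstract}

{\bf Introduction}

\bigskip

For a Dirac operator $D$ with boundary operator $B$, the theorem of Atiyah, Patodi and Singer [APS] identifies
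$$\ind (D,P_{\geq 0})+\bar\eta(B)\eqno (0.1)$$
with the integral of a characteristic form. Neither summand is a topological invariant, and much effort has gone into describing them without reference to the spectrum. Bismut and Zhang [BZ] found how $\bar\eta$ behaves modulo $\Z$ under a real embedding. Dai and Zhang [DZ] determined the missing integer. They then derived the index theorem by embedding into a ball, in the spirit of the $K$-theoretic proof for closed manifolds. Zhang [Z] obtained a purely geometric expression for $\bar\eta$ modulo $\Z$. For later developments see [FL] and [LM].

These geometric expressions either give the sum (0.1) or discard an integer. There are also formulas for the index alone, by domain wall fermions [F] and on the lattice [A], which work with an invertible boundary operator. One would like to have a topological index for all Atiyah-Patodi-Singer problems, that is, an integer read off from the geometric data and equal to the analytic index.

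We show that for Dirac type operators, in the sense of [DZ], no such integer can be given by an effective procedure. On one compact Riemannian spin manifold of dimension $8$ we write down operators $D_k$, $k\in\Z^4$. The parameter $k$ enters only as the frequency of a plane wave in the potential. The sum (0.1) is always zero and the index is always $-1$ or $-2$, but no algorithm decides which value occurs. As a consequence, the index of some $D_k$ cannot be established in ZFC (if ZFC is consistent), and the spectral gaps of the boundary operators have no recursive lower bound. We obtain the same undecidability for elliptic operators on a ball. We also prove that one cannot decide whether the first positive eigenvalue of a closed Riemannian manifold is simple.

The class of coefficients matters here. If arbitrary computable real numbers were allowed, every discontinuous function would be uncomputable for a formal reason (cf. [PR]). If general elementary functions were allowed, one could not even decide whether a coefficient vanishes [Ri]. Our coefficients are semialgebraic over ${\bf Q}$. Every first order question about them is decidable [T], and so is the corresponding problem for matrices. On a closed manifold the index of such a Dirac operator is computable, since it is an integer given by an explicit integral. The undecidability is therefore created by solving the elliptic equation.

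The nearest earlier results known to us concern formal power series solutions of partial differential equations (Denef-Lipshitz [DL]), spectral gaps of infinite lattice systems (Cubitt, Perez-Garcia and Wolf [CPW]) and $\ell^2$-kernels over infinite groups (Grabowski [G]). In the present paper the manifolds are compact and the spectra are discrete.

The proof combines two known ideas with the maximum principle. On a flat torus bundle, functions split according to the orbits of the monodromy group on the Fourier modes, as in the work of Atiyah, Donnelly and Singer [ADS]. Mihailova's construction [Mi] gives subgroups of $GL_4(\Z)$ with undecidable orbit problem, as was observed by Bogopolski, Martino and Ventura [BMV]. The maximum principle shows that a Green operator links two modes exactly when they lie in one orbit. A triangular system then converts this into the dimension of a kernel.

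Two cases are not settled here. Our Dirac type operators carry a potential, and we do not prove undecidability for the spin Dirac operator twisted only by a unitary connection. We also use cutoff functions, so real analytic semialgebraic coefficients are not covered.

Section 1 computes the index for a class of boundary problems. The results are stated in Section 2. Sections 3, 4 and 5 treat Dirac type operators, the ball and the Laplacian respectively. An appendix constructs the diffeomorphisms of the sphere needed in Section 4.

\bigskip\bigskip

{\bf \S 1. Boundary problems with symmetric boundary spectrum}

\bigskip

In a) we describe the boundary problems used in this paper and reduce their index to a kernel on the boundary. In b) we introduce two operators from which the examples will be assembled. We fix an integer $\ell\geq 3$ throughout. Metrics and potentials are of class $C^\ell$, and differential forms are complex valued.

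\bigskip

{\bf a). The operators and their index}

\bigskip

Let $X$ be a compact oriented manifold with connected boundary $Y$ and collar $[0,1)\times Y$, with collar coordinate $r$. Let $g_1,\dots,g_N$ be metrics on $X$, each the sum of $dr^2$ and a metric on $Y$ over the collar. Let $D^0$ be the direct sum of their operators $d+d^*$, acting on $N$-tuples of forms on $X$. Let $\cD$ be the corresponding direct sum on $Y$. On the $j$-th summand we use the $L^2$ product of $g_j$.

Write a form on the collar as $\alpha-dr\wedge\beta$. In terms of $(\alpha,\beta)$,
$$D^0=c\left({\partial\over\partial r}+\begin{pmatrix}0&\cD\\ \cD&0\end{pmatrix}\right),\qquad c=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\eqno (1.1)$$
Fix a cutoff function $\psi(r)$, equal to $1$ near $0$ and to $0$ near $1$. For an endomorphism $\Phi$ of $\Lambda(T^*Y)\otimes\C^N$, put
$$L=\cD+\Phi,\qquad D=D^0+\psi\, c\begin{pmatrix}0&\Phi^*\\ \Phi&0\end{pmatrix},\qquad B=\begin{pmatrix}0&L^*\\ L&0\end{pmatrix}.\eqno (1.2)$$
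Then $D$ is elliptic, $B$ is self-adjoint and elliptic, and $D=c(\partial/\partial r+B)$ near $Y$. We call $D$ the {\it extension} of $L$.

Suppose that $X$ is spin and even dimensional and that all the $g_j$ coincide. Then $D$ is the positive half of a Dirac type operator as in [DZ, Sections 1 and 2b)], with graded coefficient bundle $\xi_+=\xi_-=S^*(TX)\otimes\C^N$.

Let $P_{\geq a}$ be the spectral projection of $B$ for $[a,\infty)$. The problem $(D,P_{\geq a})$ is $D$ acting on $H^1$ sections $u$ with $P_{\geq a}(u|_Y)=0$. We use three standard facts ([APS], [BoW], [DZ, Section 1]). They rest on separation of variables and elliptic estimates, and do not require smooth coefficients (cf. [BBC]).
\begin{itemize}
\item[(i)] $(D,P_{\geq a})$ is Fredholm. For $a<b$, the difference $\ind(D,P_{\geq b})-\ind(D,P_{\geq a})$ is the number of eigenvalues of $B$ in $[a,b)$.
\item[(ii)] Its index is locally constant under continuous changes of $\Phi$, as long as $a$ is not an eigenvalue of $B$.
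\item[(iii)] The adjoint of $(D^0,P_{\geq 0})$ is $(D^0,P_{>0})$.
\end{itemize}
As usual, $\bar\eta(B)=(\eta(B)+\dim\ker B)/2$.

\bigskip

{\bf Proposition 1.1.} {\it For every $\Phi$,}
$$\ind(D,P_{\geq 0})=-\bar\eta(B)=-\dim\ker L.\eqno (1.3)$$

{\it Proof.} The operator $B$ anticommutes with ${\rm diag}(1,-1)$. Its spectrum is thus symmetric, and $\eta(B)=0$. Since $L$ is a bounded perturbation of the self-adjoint elliptic operator $\cD$, it has index zero. Hence $h=\dim\ker B$ equals $2\dim\ker L$.

Take $a>0$ outside the spectrum of $B$, and let $\nu$ be the number of eigenvalues in $(-a,a)$. By (i) and the symmetry,
$$\ind(D,P_{\geq 0})+{h\over 2}=\ind(D,P_{\geq a})-{\nu\over 2}.$$
By (ii) the right side is locally constant along the path $s\Phi$, $0\leq s\leq 1$. So the left side does not depend on $s$. At $s=0$, the indices of $(D^0,P_{\geq 0})$ and $(D^0,P_{>0})$ are opposite by (iii), and the second exceeds the first by $h$. The left side therefore vanishes. Q.E.D.

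\bigskip

{\bf b). Two auxiliary operators}

\bigskip

Take a single metric on $Y$. Let $\pi$ be the projection onto forms of degree zero, and let $\epsilon$ act as $(-1)^p$ on $p$-forms. Let $\Delta=d^*d$ be the Laplacian on functions. Set
$$Q=d+d^*+i(1-\pi),\qquad R=d+d^*+\epsilon,\qquad G=(\Delta+1)^{-1}.\eqno (1.4)$$

{\bf Lemma 1.2.} {\it (a). The kernel of $Q$ consists of the constant functions. For a function $f$, the equation $Qu=f$ is solvable if and only if $\int_Yf=0$.

(b). $R$ is invertible, and $\pi R^{-1}f=Gf$ for every function $f$.}

{\it Proof.} The imaginary part of $\langle Qu,u\rangle$ is $\pm\|(1-\pi)u\|^2$. So $Qu=0$ forces $u$ to be a function with $du=0$. The same applies to $Q^*$, and (a) follows.

The operator $R$ is self-adjoint. Since $\epsilon$ anticommutes with $d+d^*$, we have $\|Ru\|\geq\|u\|$. Finally $R(Gf+dGf)=(\Delta+1)Gf=f$. Q.E.D.

\bigskip\bigskip

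{\bf \S 2. Undecidability theorems}

\bigskip

In a) we say how an operator is presented to an algorithm. The theorems are stated in b).

\bigskip

{\bf a). Semialgebraic data}

\bigskip

We call a set {\it semialgebraic} if it is a finite Boolean combination of sets $\{p>0\}$, where $p$ is a polynomial with rational coefficients. A map is semialgebraic if its graph is. Each manifold below comes with a finite atlas whose transition maps are smooth and semialgebraic. A metric or an operator is semialgebraic if its coefficients in these charts are. It is then described by a finite string of symbols.

The torus $T^d=(\R/2\pi\Z)^d$ is regarded as a product of unit circles in $\C^d$. The characters $e^{ik\cdot\theta}$, the forms $d\theta_j$ and the automorphisms in $SL_d(\Z)$ are then semialgebraic.

Piecewise polynomials provide semialgebraic cutoff functions and partitions of unity of any finite order of differentiability. Together with the Weierstrass theorem, they allow us to approximate smooth metrics and maps by semialgebraic ones in the $C^1$ topology. Objects that are chosen once and for all need not be constructed effectively, because their finite descriptions can be built into the algorithm.

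\bigskip

{\bf b). Statement of the results}

\bigskip

{\bf Theorem 2.1.} {\it There exist a compact spin manifold $X$ of dimension $8$, a semialgebraic metric on $X$ of product type near the boundary, and an algorithm which assigns to each $k\in\Z^4$ a Dirac type operator $D_k$ on $X$, with boundary operator $B_k$, such that:

(a). $D_k-(d+d^*)\otimes 1_{\C^3}$ is a semialgebraic endomorphism;

(b). $\ind(D_k,P_{\geq 0})=-\bar\eta(B_k)\in\{-1,-2\}$;

(c). the set of $k$ for which the index is $-1$ is recursively enumerable, but not recursive.}

\bigskip

In this family $\bar\eta(B_k)$ vanishes modulo $\Z$. Thus no formula for $\bar\eta$ modulo $\Z$ can be lifted to an effective formula for the real number $\bar\eta$ that is valid for all Dirac type operators.

\bigskip

{\bf Corollary 2.2.} {\it (a). For any consistent, recursively axiomatized extension of ZFC, there is a $k$ such that $\ind(D_k,P_{\geq 0})=-2$, but this equality is not provable in the theory.

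(b). Let $\delta_k$ be the least positive eigenvalue of $B_k$. There is no recursive function $b:\Z^4\rightarrow\{1,2,\dots\}$ with $\delta_k\geq 1/b(k)$ for all $k$.}

\bigskip

The manifold in Theorem 2.1 has a large fundamental group. For general elliptic operators no topology is needed.

\bigskip

{\bf Theorem 2.3.} {\it Let $X$ be the closed ball of any dimension at least $11$. There is an algorithm which assigns to each $k\in\Z^4$ a semialgebraic first order elliptic operator $D_k$ on $X$, of the form (1.2) and with principal symbol independent of $k$, for which (b) and (c) of Theorem 2.1 hold.}

\bigskip

The last result involves no potential and no auxiliary bundle.

\bigskip

{\bf Theorem 2.4.} {\it There exist a closed connected manifold $M$ of dimension $11$ and a recursive sequence of semialgebraic metrics on $M$ with the following property. The first positive eigenvalue of the Laplacian on functions always has multiplicity $1$ or $2$, and no algorithm decides which is the case.}

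\bigskip

{\bf Remark 2.5.} A smooth semialgebraic function is analytic, which is why $\ell$ is finite. If the cutoff functions are built from $e^{-1/x}$ instead, the proofs below give the same statements for explicit $C^\infty$ data, which are then no longer semialgebraic.

\bigskip\bigskip

{\bf \S 3. Proofs of Theorem 2.1 and Corollary 2.2}

\bigskip

In a) we recall a non-recursive orbit in $\Z^4$. In b) we show that the Green operator of a torus bundle detects the orbits of the monodromy. Theorem 2.1 is proved in c), and Corollary 2.2 in d).

\bigskip

{\bf a). A non-recursive orbit}

\bigskip

By the Novikov-Boone theorem there is a finitely presented group
$$\Gamma=\langle a_1,\dots,a_p\mid r_1,\dots,r_s\rangle$$
with unsolvable word problem. The matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group of rank two. Hence we may regard the free group $F$ on $a_1,\dots,a_p$ as a subgroup of $SL_2(\Z)$ whose elements are congruent to $I$ modulo $2$.

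Identify $\Z^4$ with the integral $2\times 2$ matrices. Let $A_1,\dots,A_m$ be the linear maps
$$x\mapsto a_ixa_i^{-1},\qquad x\mapsto r_jx,\eqno (3.1)$$
together with their inverses. They lie in $SL_4(\Z)$ and are congruent to the identity modulo $2$. Let $H$ be the group they generate, and put
$$k_0=I,\qquad \cO=Hk_0.$$
The next lemma is a form of Mihailova's construction ([Mi], [BMV]).

\bigskip

{\bf Lemma 3.1.} {\it The orbit $\cO$ is the kernel of $F\rightarrow\Gamma$. It is recursively enumerable and not recursive.}

{\it Proof.} The kernel contains $I$ and is invariant under (3.1), so it contains $\cO$. Conversely, $H$ contains left multiplication by $ur_ju^{-1}$ for every $u\in F$, and these elements generate the kernel. The orbit is enumerated by applying all words in the $A_j$ to $k_0$. A decision procedure for $\cO$ would solve the word problem of $\Gamma$. Q.E.D.

\bigskip

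{\bf b). Fourier modes and positivity}

\bigskip

A {\it flat torus bundle} over a connected manifold $Z$ is a $T^d$-bundle whose transition maps are locally constant elements of $SL_d(\Z)$. We consider metrics given in each trivialization by $g_Z+h_z$, where $h_z$ is a translation invariant metric on the fiber over $z$.

Let $M$ be a closed Riemannian manifold. Assume that $M$ becomes such a bundle after the removal of finitely many closed submanifolds of codimension at least two. The removal does not change the Sobolev space $H^1(M)$.

The characters of the fibers form a covering space $\hat Z$ of $Z$ with fiber $\Z^d$. Its connected components $Z_O$ correspond to the orbits $O$ of the monodromy group on $\Z^d$. Expand a function $u$ on $M$ along the fibers,
$$u(z,\theta)=\sum_{k\in\Z^d}\hat u(z,k)e^{ik\cdot\theta}.$$
Because the transition maps are linear, $\hat u$ is a well defined function on $\hat Z$. Let $q(z,k)$ be the squared norm of $k$ in the metric dual to $h_z$. Let $dm$ be the lift to $\hat Z$ of the Riemannian measure of $Z$, multiplied by the volume of the fiber. Parseval's identity gives
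$$\int_M|u|^2=\int_{\hat Z}|\hat u|^2dm,\qquad \int_M|du|^2=\int_{\hat Z}\left(|d\hat u|^2+q|\hat u|^2\right)dm.\eqno (3.2)$$
Under this correspondence, $H^1(M)$ is the space of $\hat u\in H^1_{\rm loc}(\hat Z)$ for which both right sides are finite. In particular $\Delta$ preserves each summand of
$$L^2(M)=\bigoplus_OL^2(Z_O).$$

{\bf Lemma 3.2.} {\it (a). Let $f\in L^2(M)$ be nonzero, with $\hat f$ nonnegative and supported in $Z_O$. Then $\widehat{Gf}$ is positive on $Z_O$ and zero elsewhere.

(b). The lowest eigenvalue $\lambda(O)$ of $\Delta$ on $L^2(Z_O)$ is simple.}

{\it Proof.} The function $v=\widehat{Gf}$ is the unique minimizer of
$$\int_{\hat Z}\left(|dv|^2+(q+1)|v|^2-2\hat f\,{\rm Re}\,v\right)dm.$$
Replacing $v$ by $|v|$ on $Z_O$ and by $0$ elsewhere does not increase this integral. So $v$ is nonnegative and supported in $Z_O$. It is a nonzero weak supersolution of a scalar elliptic equation on the connected manifold $Z_O$. The weak Harnack inequality [GT, Theorem 8.18] shows that it is positive. This proves (a).

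The eigenspace of $\lambda(O)$ is spanned by real functions on $Z_O$. If $v\neq 0$ is one of them, then $|v|$ also minimizes the Rayleigh quotient. It is therefore an eigenfunction, and is positive for the same reason as above. Hence $v$ has constant sign. Two such functions cannot be orthogonal. Q.E.D.

\bigskip

{\bf c). Proof of Theorem 2.1}

\bigskip

Choose a polynomial $p$ on $\R^2$ with rational coefficients such that $0$ is a regular value and $\{p\geq 0\}$ is a disc with $m$ holes. Put
$$W=\left\{(x,y)\in\R^2\times\R^2:|y|^2\leq p(x)\right\},\qquad Z=\partial W.\eqno (3.3)$$
Then $W$ retracts by deformation onto a wedge of $m$ circles. Its boundary $Z$ is connected, and $\pi_1(Z)\rightarrow\pi_1(W)$ is onto. The inward normal lines give a semialgebraic collar.

Let $X\rightarrow W$ be the flat $T^4$-bundle whose monodromy on characters sends the $m$ circles to $A_1,\dots,A_m$. A finite semialgebraic trivializing cover of $W$ gives an atlas of $X$. The tangent bundle of $X$ is pulled back from an oriented bundle on $W$. It is therefore trivial, and $X$ is spin.

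Using partitions of unity, choose a semialgebraic metric $g_W+h_z$ on $X$ which is a product on the collar. The boundary $Y$ is a flat torus bundle over $Z$ with monodromy group $H$, and b) applies to $M=Y$.

Fix a small contractible open set $U\subset Z$, with a trivialization in which the monodromy group is $H$. Fix a nonzero semialgebraic cutoff function $\chi\geq 0$ supported in $U$. Set
$$f_k=\chi(z)e^{ik\cdot\theta},\qquad c_k=\int_Y\bar f_k\,Gf_{k_0}.$$
The function $\hat f_k$ equals $\chi$ on the sheet $U\times\{k\}$ and vanishes elsewhere. By (3.2) and Lemma 3.2(a),
$$c_k>0\ \hbox{ if }k\in\cO,\qquad c_k=0\ \hbox{ if }k\notin\cO.\eqno (3.4)$$

On triples of forms on $Y$, define
$$L_k=\begin{pmatrix}Q&0&0\\ -f_{k_0}\pi&R&0\\ 0&-\bar f_k\pi&Q\end{pmatrix}.\eqno (3.5)$$
It has the form $\cD+\Phi$, with $N=3$ and all three metrics equal. Let $D_k$ be its extension (1.2). This is a Dirac type operator satisfying (a), and its coefficients are obtained algorithmically from $k$.

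We solve $L_k(u_0,u_1,u_2)=0$ using Lemma 1.2. The first row says that $u_0$ is a constant $a$. The second gives $u_1=aR^{-1}f_{k_0}$, so that $\pi u_1=aGf_{k_0}$. The third becomes
$$Qu_2=a\bar f_k\,Gf_{k_0}.$$
It is solvable exactly when $ac_k=0$, and $u_2$ is then determined up to a constant. By (3.4),
$$\dim\ker L_k=1\ \hbox{ if }k\in\cO,\qquad \dim\ker L_k=2\ \hbox{ if }k\notin\cO.\eqno (3.6)$$
Proposition 1.1 and Lemma 3.1 now give (b) and (c). Q.E.D.

\bigskip

{\bf Remark 3.3.} The index remains uncomputable when $\Phi$ is required to be a matrix of functions. Take
$$\Phi=\begin{pmatrix}0&0&0\\ -f_{k_0}&i&0\\ 0&-\bar f_k&0\end{pmatrix},$$
and let $b$ be the dimension of the space of harmonic forms on $Y$. For a harmonic form $\omega$, let $M_k\omega$ be the harmonic part of $\bar f_k(d+d^*+i)^{-1}(f_{k_0}\omega)$. The elimination above gives $\dim\ker L=2b-{\rm rank}\,M_k$.

If $k\in\cO$, then $\int_Y\pi M_k1=-ic_k\neq 0$. Now let $k\notin\cO$. Forms split according to orbits just as functions do, and $d+d^*$ preserves the splitting. By the Mayer-Vietoris argument, the forms belonging to the orbit $\{0\}$ compute the cohomology of $Y$, so they include all harmonic forms. Hence $(d+d^*+i)^{-1}(f_{k_0}\omega)$ has no mode $k$ over $U$, and $M_k=0$. Thus the index equals $-2b$ exactly when $k\notin\cO$.

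\bigskip

{\bf d). Proof of Corollary 2.2}

\bigskip

If $k\in\cO$, a finite computation and the argument in c) prove in ZFC that the index is $-1$. A consistent extension cannot then prove that it is $-2$. If it proved the value $-2$ for every $k\notin\cO$, a search through its proofs would decide $\cO$. This gives (a).

For (b), let $k\in\cO$ and $V={\rm vol}(Y)$. By Lemma 1.2 there is a form $u_2$, orthogonal to the constants, with
$$Qu_2=\bar f_k\,Gf_{k_0}-c_k/V.$$
The triple $u=(1,R^{-1}f_{k_0},u_2)$ is orthogonal to $\ker L_k$. It satisfies $\|u\|\geq V^{1/2}$ and $\|L_ku\|=c_kV^{-1/2}$. Since $\delta_k$ is the least positive singular value of $L_k$,
$$\delta_k\leq c_k/V.\eqno (3.7)$$

Fix $z_0\in U$. Let $\rho$ be the distance in $Z_\cO$ from $(z_0,k_0)$ to $(z_0,k)$. Let $\varphi$ be the minimum of $\rho$ and the distance from $(z_0,k_0)$. Test the equation for $v=\widehat{Gf_{k_0}}$ against $e^\varphi v$. As $|d\varphi|\leq 1$, we get
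$${3\over 4}\left\|e^{\varphi/2}v\right\|\leq\left\|e^{\varphi/2}\hat f_{k_0}\right\|.$$
It follows that $c_k\leq Ce^{-\rho/2}$, with $C$ independent of $k$.

If $\delta_k\geq 1/b(k)$, then (3.7) gives $\rho\leq 2\log(Cb(k)/V)$. A loop of length $\rho$ in the compact manifold $Z$ has monodromy of word length at most $C'(\rho+1)$ in the $A_j$. So for recursive $b$, membership in $\cO$ could be decided by a finite search. This contradicts Lemma 3.1. Q.E.D.

\bigskip\bigskip

{\bf \S 4. Proof of Theorem 2.3}

\bigskip

A sphere has no monodromy. We replace it by finitely many round metrics, whose torus symmetries agree on one region and differ by the $A_j$ on another. The metrics are described in a), and the operator in b).

\bigskip

{\bf a). Round metrics with twisted symmetries}

\bigskip

Let $X$ be the ball of dimension $n+1$, with $n\geq 10$. Write $Y=S^n\subset\C^4\times\R^{n-7}$, with its round metric $g_0$ and the standard action of $T^4$. The set where all four complex coordinates are nonzero is a product $\Sigma\times T^4$, with $\Sigma$ connected. Its complement is a union of submanifolds of codimension two. Section 3b) applies, with trivial monodromy.

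Let $G_0$ be the operator $G$ for $g_0$. Call a function {\it positive of mode $k$} if it has the form $b(x)e^{ik\cdot\theta}$, with $b\geq 0$ on $\Sigma$ and $b\not\equiv 0$. By Lemma 3.2(a), $G_0$ maps such a function to one of the same mode whose amplitude is everywhere positive on $\Sigma$.

Project the open upper hemisphere onto the unit ball of $\C^4\times\R^{n-8}$. In these coordinates let $\cT_1$ be the closed tube
$$\left\{(x_1e^{i\theta_1},\dots,x_4e^{i\theta_4},x_5,\dots,x_{n-4}):|x-x^0|\leq {1\over 8}\right\},\eqno (4.1)$$
where $x^0=({1\over4},{1\over4},{1\over4},{1\over4},0,\dots,0)$. Let $\cT_0$ be its mirror image in the lower hemisphere. Fix nonzero invariant semialgebraic cutoff functions $\chi_0,\chi_1\geq 0$, supported in $\cT_0$ and $\cT_1$ respectively.

By Proposition A.1 there are semialgebraic diffeomorphisms $\phi_1,\dots,\phi_m$ of $Y$, of class $C^{\ell+1}$, such that
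$$\phi_j={\rm id}\ \hbox{ on }\cT_0,\qquad \phi_j(x,\theta)=(x,A_j^{\sf t}\theta)\ \hbox{ on }\cT_1.\eqno (4.2)$$
Put $g_j=\phi_j^*g_0$. Let $R_j$ and $G_j$ be the operators (1.4) for $g_j$, $0\leq j\leq m$. Let $Q$ be the one for $g_0$. Define
$$K=\sum_{j=1}^mG_0\,\chi_1\,G_j\,\chi_0.\eqno (4.3)$$
This is a bounded operator on $L^2(Y)$. Fix a rational number $t>0$ with $t\|K\|<1$.

\bigskip

{\bf Lemma 4.1.} {\it If $u=be^{ik\cdot\theta}\in L^2(Y)$ with $b>0$ on $\Sigma$, then}
$$Ku=\sum_{j=1}^mb_je^{i(A_jk)\cdot\theta},\qquad b_j>0\ \hbox{ on }\Sigma.$$

{\it Proof.} We have $G_j=\phi_j^*G_0(\phi_j^{-1})^*$. The function $\chi_0u$ is supported in $\cT_0$, so it is fixed by $(\phi_j^{-1})^*$. Its image under $G_0$ is $b'e^{ik\cdot\theta}$, with $b'>0$. By (4.2),
$$\chi_1\phi_j^*\left(b'e^{ik\cdot\theta}\right)=\chi_1b'e^{i(A_jk)\cdot\theta},$$
which is positive of mode $A_jk$. It remains to apply $G_0$ once more. Q.E.D.

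\bigskip

{\bf b). The operator on the ball}

\bigskip

Put $f_k=\chi_0e^{ik\cdot\theta}$ and
$$w_0=\sum_{\nu\geq 0}t^\nu K^\nu G_0f_{k_0},\qquad c_k=\int_Y\bar f_k\,w_0.$$
By Lemma 4.1, each word of length $\nu$ in the $A_j$ contributes one term to $K^\nu G_0f_{k_0}$. This term has positive amplitude, and its mode is the image of $k_0$ under the word. Its contribution to $c_k$ is positive if that image is $k$, and zero otherwise. The list of the $A_j$ is closed under inversion, so (3.4) holds again.

Consider tuples $(u,v_0,v_1,\dots,v_m,u')$ of forms on $Y$. We attach the metric $g_j$ to $v_j$, and $g_0$ to $u$ and $u'$. Let $L_k$ send such a tuple to the left sides of the system
$$\begin{aligned}
Qu&=0,\\
R_0v_0-f_{k_0}\pi u-t\chi_1\sum_{j=1}^m\pi v_j&=0,\\
R_jv_j-\chi_0\pi v_0&=0\qquad(1\leq j\leq m),\\
Qu'-\bar f_k\pi v_0&=0.
\end{aligned}\eqno (4.4)$$
It has the form $\cD+\Phi$, with $N=m+3$. Extend each $dr^2+g_j$ from the collar to a semialgebraic metric on $X$, and let $D_k$ be the extension (1.2) of $L_k$.

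For a solution of (4.4), $u$ is a constant $a$. Put $w=\pi v_0$. By Lemma 1.2(b), the middle equations imply
$$w=aG_0f_{k_0}+tKw,$$
whose only solution is $w=aw_0$. Conversely, this $w$ determines unique $v_0,\dots,v_m$ solving the middle equations. The last equation is solvable exactly when $ac_k=0$, and then determines $u'$ up to a constant.

So (3.6) holds for the present operators. Proposition 1.1 and Lemma 3.1 complete the proof. Q.E.D.

\bigskip\bigskip

{\bf \S 5. Proof of Theorem 2.4}

\bigskip

The modes $k$ and $-k$ of a flat torus bundle always contribute the same eigenvalues. They contribute them twice or once, according to whether their orbits are distinct or equal. In a) we make this alternative undecidable and prepare the base. In b) we arrange that it governs the first positive eigenvalue.

\bigskip

{\bf a). The monodromy and the base}

\bigskip

Let $H'\subset SL_8(\Z)$ be generated by $H\times H$ and $\sigma(x,y)=(-y,-x)$. The involution $\sigma$ normalizes $H\times H$. For $w\in F$ let $k_w=(I,w)\in\Z^8$. This is a primitive vector, and
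$$H'k_w=(\cO\times Hw)\cup\left((-Hw)\times(-\cO)\right).$$
Since $F$ is torsion free, $-I\notin\cO$. By Lemma 3.1,
$$-k_w\in H'k_w\ \Longleftrightarrow\ w\in\cO\ \Longleftrightarrow\ w=1\hbox{ in }\Gamma.\eqno (5.1)$$

Let $Z$ be a closed $3$-manifold as in (3.3), with one hole for each generator of $H'$. Let $M\rightarrow Z$ be a flat $T^8$-bundle with monodromy group $H'$ on characters.

\bigskip

{\bf Lemma 5.1.} {\it There exist a semialgebraic metric $g_Z$, an open set $\Omega\subset Z$ diffeomorphic to a ball, a nonzero function $\varphi\in C_c^\infty(\Omega)$ and positive rational numbers $\lambda,\mu$ such that}
$${\int_Z|d\varphi|^2\over\int_Z\varphi^2}+\mu<\lambda<\lambda_1(Z,g_Z).\eqno (5.2)$$

{\it Proof.} The inequalities are open in the $C^0$ topology, so it is enough to find a smooth metric. Let $Z_1$ be the connected sum of $Z$ and the ball $\{|x|\leq 2\}$ of $\R^3$, with a metric which is Euclidean on $\{1\leq|x|\leq 2\}$. Give $S^3$ a metric that is flat near a point, and let $B_s$ be the ball of radius $s$ about that point. Replace $B_{2\varepsilon}$ by $Z_1$, with lengths scaled by $\varepsilon$. This gives a metric on $Z$. Let $\Omega=S^3\setminus\overline{B_{2\varepsilon}}$.

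Let $u\in H^1(Z)$. Its restriction to $S^3\setminus B_\varepsilon$ extends to $S^3$ with energy at most $C\int_Z|du|^2$. By scaling, $C$ is independent of $\varepsilon$, as are the constants below. The Poincar\'e inequality on $S^3$ gives a number $a$ with
$$\int_{S^3\setminus B_\varepsilon}|u-a|^2\leq C\int_Z|du|^2.$$
The rescaled Poincar\'e inequality of $Z_1$ gives
$$\int_{\varepsilon Z_1}|u-a|^2\leq C\left(\varepsilon^2\int_Z|du|^2+\int_{B_{2\varepsilon}\setminus B_\varepsilon}|u-a|^2\right).$$
Hence $\lambda_1(Z)$ is bounded below independently of $\varepsilon$.

On the other hand, take $\varphi=0$ on $B_{3\varepsilon}$ and $\varphi=1$ outside $B_{4\varepsilon}$, with $|d\varphi|\leq 2/\varepsilon$. Its Rayleigh quotient is $O(\varepsilon)$. Any small $\varepsilon$ will do. Q.E.D.

\bigskip

{\bf b). The metrics}

\bigskip

Trivialize the bundle over $\Omega$, so that the monodromy group is $H'$. Choose a semialgebraic function $\zeta:Z\rightarrow[0,1]$, supported in $\Omega$ and equal to $1$ on the support of $\varphi$. Choose a semialgebraic family $q^0_z$ of positive quadratic forms of determinant one on the character spaces, equal to the standard form over the support of $\zeta$. By compactness there is a rational number $m_0\in(0,1]$ such that $q^0_z(v)\geq m_0$ for all $z$ and all nonzero lattice vectors $v$. None of these choices depends on $w$.

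Given $w$, write $k=k_w$ and set
$$\Lambda={\lambda|k|^2\over m_0},\qquad s=1-(1-s_0)\zeta,$$
where $s_0\in(0,1)$ is a rational number, computed from $w$, with $\Lambda s_0^7|k|^2\leq\mu$. Decompose $v\in\R^8$ as $v'+v''$, with $v'$ parallel and $v''$ orthogonal to $k$. Put
$$q_z(v)=\Lambda\left(s^7|v'|^2+s^{-1}|v''|^2\right)\eqno (5.3)$$
over the support of $\zeta$, and $q_z=\Lambda q^0_z$ elsewhere. Let $h_z$ be the fiber metric dual to $q_z$, and let $g_w=g_Z+h_z$. This metric is semialgebraic and is obtained algorithmically from $w$. Since $\det q_z=\Lambda^8$, the fibers have constant volume.

We examine the orbits $O$ of $H'$ in turn, using (3.2).
\begin{itemize}
\item[(i)] For $O=\{0\}$ we get the spectrum of $Z$. Its positive part lies above $\lambda$.
\item[(ii)] Suppose $O$ contains no integer multiple of $k$. As $k$ is primitive, no $v\in O$ is parallel to $k$, so $|v''|^2=|v\wedge k|^2/|k|^2\geq|k|^{-2}$. Then $q\geq\lambda$ on all of $Z_O$, and $\lambda(O)\geq\lambda$.
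\item[(iii)] For $O=H'k$, place $\varphi$ on the sheet $\Omega\times\{k\}$. There $q\leq\mu$ on the support of $\varphi$. By (5.2), $\lambda_*=\lambda(H'k)$ is less than $\lambda$. It is positive because $q>0$ on $Z_O$.
\item[(iv)] For an integer $j\neq 0$, multiplication by $j$ identifies $Z_{H'k}$ with $Z_{H'(jk)}$ and multiplies $q$ by $j^2$. So $\lambda(H'(-k))=\lambda_*$, while $\lambda(H'(jk))>\lambda_*$ for $|j|\geq 2$.
\end{itemize}
Thus $\lambda_*$ is the first positive eigenvalue of $(M,g_w)$. By Lemma 3.2(b), its multiplicity is the number of distinct orbits among $H'k$ and $H'(-k)$. By (5.1) it is $1$ if $w=1$ in $\Gamma$, and $2$ otherwise. The word problem of $\Gamma$ is unsolvable, and the theorem follows. Q.E.D.

\bigskip\bigskip

{\bf Appendix. Automorphisms of a torus in a sphere}

\bigskip

We use the notation of Section 4a).

\bigskip

{\bf Proposition A.1.} {\it Let $n\geq 10$, and let $A\in SL_4(\Z)$ be congruent to the identity modulo $2$. There is a semialgebraic diffeomorphism of $S^n$, of class $C^{\ell+1}$, which is the identity on $\cT_0$ and is $(x,\theta)\mapsto(x,A\theta)$ on $\cT_1$.}

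{\it Proof.} Put $e=n-4$, and let ${\bf B}^e$ be the closed ball about $x^0$ of radius slightly larger than $1/8$. Formula (4.1) defines an embedding $\iota$ of ${\bf B}^e\times T^4$ in the upper hemisphere, which we view as the open unit ball of $\R^n$. Let $\iota_A(x,\theta)=\iota(x,A\theta)$. We first show that $\iota$ and $\iota_A$ are isotopic.

Along the core $\{x^0\}\times T^4$, their differentials are the maps $T^4\rightarrow GL_n(\R)$ given by
$$E(\theta)=J(\theta)E(0),\qquad E_A(\theta)=J(A\theta)E(0)(1\oplus A).$$
Here $J(\theta)$ rotates the four complex coordinates through $\theta_1,\dots,\theta_4$. Let $j(\alpha)$ be the rotation through $\alpha$ in one fixed plane, and let $l(\theta)=\theta_1+\cdots+\theta_4$. Any two oriented planes are related by the connected group $SO(n)$, so $J$ is homotopic to $j\circ l$.

By hypothesis $l\circ A=l+2l'$ for an integral linear form $l'$. As $\pi_1(SO(n))=\Z/2$, the map $j\circ(2l')$ is null-homotopic. Hence $J\circ A$ is homotopic to $J$. Since $SL_4(\R)$ is connected, $E_A$ is homotopic to $E$.

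Because $n\geq 2\cdot 4+2$, the two embeddings of the core are isotopic by Whitney's theorem. Extend the isotopy to the ambient ball. It carries $\iota$ to an embedding $\iota'$ which agrees with $\iota_A$ on the core, and whose differential along the core is homotopic to $E$.

The normal framings of $\iota'$ and $\iota_A$ differ by a map $\gamma:T^4\rightarrow GL_e(\R)$. By the above, $\gamma\oplus 1$ is null-homotopic in $GL_n(\R)$. The pair $(GL_n(\R),GL_e(\R))$ is $(e-1)$-connected and $e\geq 6$, so $\gamma$ itself is null-homotopic. Uniqueness of tubular neighborhoods now shows that $\iota'$ and $\iota_A$ are isotopic.

The isotopy extension theorem gives a smooth diffeomorphism $\phi$ of $S^n$, supported in the open upper hemisphere, with $\phi\circ\iota=\iota_A$. (For these tools see [H, Chapters 4 and 8].) This $\phi$ has the required form, and is thus semialgebraic, on a neighborhood of $\cT_0\cup\cT_1$.

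Choose a semialgebraic cutoff function $\kappa$ of class $C^{\ell+1}$, supported in that neighborhood and equal to $1$ on $\cT_0\cup\cT_1$. Approximate $\phi:S^n\rightarrow\R^{n+1}$ in the $C^1$ topology by a polynomial map $p$ with rational coefficients. The map
$${\kappa\phi+(1-\kappa)p\over|\kappa\phi+(1-\kappa)p|}$$
is semialgebraic and agrees with $\phi$ on $\cT_0\cup\cT_1$. It is $C^1$-close to $\phi$, and is therefore a diffeomorphism. Q.E.D.

\bigskip\bigskip

{\bf References}

\bigskip

{\small
[A] S. Aoki, H. Fujita, H. Fukaya, M. Furuta, S. Matsuo, T. Onogi and S. Yamaguchi, Capturing the Atiyah-Patodi-Singer index from the lattice. arXiv:2602.12576.

[ADS] M. F. Atiyah, H. Donnelly and I. M. Singer, Eta invariants, signature defects of cusps, and values of $L$-functions. {\it Ann. of Math.} 118 (1983), 131-177.

[APS] M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry I. {\it Math. Proc. Cambridge Philos. Soc.} 77 (1975), 43-69.

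[BBC] W. Ballmann, J. Br\"uning and G. Carron, Regularity and index theory for Dirac-Schr\"odinger systems with Lipschitz coefficients. {\it J. Math. Pures Appl.} 89 (2008), 429-476.

[BMV] O. Bogopolski, A. Martino and E. Ventura, Orbit decidability and the conjugacy problem for some extensions of groups. {\it Trans. Amer. Math. Soc.} 362 (2010), 2003-2036.

[BoW] B. Booss-Bavnbek and K. P. Wojciechowski, {\it Elliptic Boundary Problems for Dirac Operators.} Birkh\"auser, 1993.

[BZ] J.-M. Bismut and W. Zhang, Real embeddings and eta invariants. {\it Math. Ann.} 295 (1993), 661-684.

[CPW] T. S. Cubitt, D. Perez-Garcia and M. M. Wolf, Undecidability of the spectral gap. {\it Nature} 528 (2015), 207-211.

[DL] J. Denef and L. Lipshitz, Power series solutions of algebraic differential equations. {\it Math. Ann.} 267 (1984), 213-238.

[DZ] X. Dai and W. Zhang, Real embeddings and the Atiyah-Patodi-Singer index theorem for Dirac operators. {\it Asian J. Math.} 4 (2000), 775-794.

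[F] H. Fukaya, M. Furuta, S. Matsuo, T. Onogi, S. Yamaguchi and M. Yamashita, The Atiyah-Patodi-Singer index and domain-wall fermion Dirac operators. {\it Commun. Math. Phys.} 380 (2020), 1295-1311.

[FL] D. S. Freed and J. Lott, An index theorem in differential $K$-theory. {\it Geom. Topol.} 14 (2010), 903-966.

[G] \L. Grabowski, Vanishing of $\ell^2$-cohomology as a computational problem. {\it Bull. London Math. Soc.} 47 (2015), 233-247.

[GT] D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order.} Second edition, Springer-Verlag, 1983.

[H] M. W. Hirsch, {\it Differential Topology.} Springer-Verlag, 1976.

[LM] B. Liu and X. Ma, Localization formula for Bismut-Cheeger $\eta$-forms. arXiv:2611.39671.

[Mi] K. A. Mihailova, The occurrence problem for direct products of groups. {\it Dokl. Akad. Nauk SSSR} 119 (1958), 1103-1105.

[PR] M. B. Pour-El and J. I. Richards, {\it Computability in Analysis and Physics.} Springer-Verlag, 1989.

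[Ri] D. Richardson, Some undecidable problems involving elementary functions of a real variable. {\it J. Symbolic Logic} 33 (1968), 514-520.

[T] A. Tarski, {\it A Decision Method for Elementary Algebra and Geometry.} Univ. of California Press, 1951.

[Z] W. Zhang, $\eta$-invariant and Chern-Simons current. {\it Chinese Ann. Math. Ser. B} 26 (2005), 45-56.
}

\end{document}
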